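\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ux}{\underline{\xi}}
\newcommand{\om}{\omega}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\os}{\omega^{\ast}}
\newcommand{\wos}{\widehat{\omega}^{\ast}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title[Dimensions of equality sets]{Dimensions of the equality sets in two inequalities for exponents of Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz found the triples of exponents for which equality can hold in the two transference inequalities of Bugeaud and Laurent. He bounded the Hausdorff and packing dimensions of the corresponding subsets of $\mathbb{R}^n$ from below and conjectured that his four bounds are sharp. We determine these dimensions for every $n\geq 2$ and all parameters. Three of the conjectured formulas are true. The fourth is false for every $n$, and we find the correct one. It involves the least solution of a recursion, and for $n\geq 6$ it is not a semialgebraic function of the exponents. The proofs use the variational principle in parametric geometry of numbers, with the contraction rate of a template computed level by level.
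\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J83, 11K55}

\section{Introduction}

\subsection{Exponents of approximation}

Fix an integer $n\geq 2$ and write throughout
\[
m=n-1,\qquad d=n+1.
\]
We only consider vectors $\ux\in\mathbb{R}^n$ for which $1,\xi_1,\ldots,\xi_n$ are linearly independent over $\mathbb{Q}$. With $\|\cdot\|$ the distance to the nearest integer, put
\[
\psi(X)=\min_{1\leq x\leq X}\max_i\|x\xi_i\|,\qquad
\psi^{\ast}(X)=\min_{1\leq \max|x_i|\leq X}\|x_1\xi_1+\cdots+x_n\xi_n\|,
\]
the minima being taken over integers. The exponents $\om$ and $\wo$ are the upper and the lower limit of $-\log\psi(X)/\log X$ as $X\to\infty$. In the same way $\psi^\ast$ defines $\os$ and $\wos$.

\subsection{Equality in the inequalities of Bugeaud and Laurent}

Refining Khintchine's transference principle, Bugeaud and Laurent~\cite{BL} proved
\begin{equation}\label{BL1}\tag{BL1}
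\om\geq\frac{(\wos-1)\os}{((n-2)\wos+1)\os+(n-1)\wos}
\end{equation}
and
\begin{equation}\label{BL2}\tag{BL2}
\os\geq\frac{(n-1)\om+\wo+n-2}{1-\wo}.
\end{equation}
The cases of equality follow from Laurent's work~\cite{La} if $n=2$, and were found for all $n$ by Schleischitz~\cite[Theorems~2.1,~2.2]{S}. We express his result in two parameters $1\leq r\leq g\leq\infty$. Let $\Theta_{r,g}$ be the set of $\ux$ with $(\wos,\os,\om)=(\hw^\ast,w^\ast,w)$, where
\begin{equation}\label{par1}
\hw^{\ast}=1+mr,\qquad w^{\ast}=g\hw^{\ast},\qquad \frac1w=m-1+\frac1r+\frac1{gr}.
\end{equation}
Let $\Sigma_{r,g}$ be the set of $\ux$ with $(\wo,\om,\os)=(\hw,w,w^\ast)$, where
\begin{equation}\label{par2}
\hw=\frac{r}{m+r},\qquad w=g\hw,\qquad w^{\ast}=m-1+r+gr.
\end{equation}
Then the non-empty level sets with equality in \eqref{BL1} are the $\Theta_{r,g}$, and those with equality in \eqref{BL2} are the $\Sigma_{r,g}$. The two ends of the parameter intervals in~\cite{S} correspond to $r=1$ and $r=g$.

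The same theorems state that $\dim_H\Theta_{r,g}\geq n-2$, $\dim_P\Theta_{r,g}\geq n-2+1/n$ and $\dim_P\Sigma_{r,g}\geq1/2$, and that $\dim_H\Sigma_{r,g}>0$ for finite $g$. Here $\dim_H$ and $\dim_P$ denote Hausdorff and packing dimension. These claims come from four explicit lower bounds~\cite[Theorems~4.3,~4.4]{S}. The bounds are asserted there to be sharp for $r=g>1$, and conjectured to be sharp whenever $r>1$.

Exact dimensions are known for several related sets. Cheung and Chevallier~\cite{CC} treated singular vectors. Level sets of one uniform exponent were studied by Bugeaud, Cheung and Chevallier~\cite{BCC} and by Das, Fishman, Simmons and Urba\'nski~\cite{D1,D2}. Marnat~\cite{Ma} prescribed several ordinary exponents, which covers the case $r=1$, $g<\infty$ above.

\section{Main results: Exact dimensions}\label{main}

Until Theorem~\ref{T5} we assume $1<r\leq g<\infty$. Put
\[
e=\frac{m(r-1)}{g-1}\in(0,m],\qquad\text{so that}\qquad eg=e+m(r-1).
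\]

\begin{theorem}\label{T1}
With the notation \eqref{par1} we have
\[
\dim_H\Theta_{r,g}=n-2+\frac{2+(n-e)g}{1+w^{\ast}},\qquad
\dim_P\Theta_{r,g}=n-1+\max\left\{\frac{1-eg}{1+\hw^{\ast}},\ \frac{1-eg}{1+ng}\right\}.
\]
\end{theorem}

These are the values conjectured in~\cite{S}. The answer for \eqref{BL2} needs some notation. Put
\[
c=\frac mr,\qquad K=m+r+gr,
\]
so that $K=1+w^\ast$ in \eqref{par2}.

\begin{definition}\label{adm}
A sequence $(a_i)_{i\in\mathbb Z}$ of non-negative reals with $a_0=1$ and $a_i=0$ for $i<0$ is \emph{admissible} if
\begin{equation}\label{rec}
ca_i\geq\sum_{j=1}^m\max\{a_{i-j},b_i\}\quad(i\geq1),\qquad\text{where}\quad b_i=\frac{(1+c)a_i+a_{i+1}}{K}.
\end{equation}
We write $\ell=\ell(r,g)$ for the least value of $a_1$ among admissible sequences.
\end{definition}

In Section~\ref{ell} we show that $\ell$ is the limit of a monotone iteration and that $\ell\leq r$, with equality if $n=2$. We also give an explicit range in which $\ell$ is a root of a quadratic polynomial. Put
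\[
E=\frac{n^2-e}{n+r},\qquad D=n+r+e-n^2,\qquad L=\frac{r(1+g)}{1+\ell},\qquad V=\frac{K-1}{m+r}.
\]

\begin{theorem}\label{T2}
With the notation \eqref{par2} we have
\[
\dim_H\Sigma_{r,g}=\frac{n}{1+w}-\frac{eg}{1+w^{\ast}}.
\]
The packing dimension of $\Sigma_{r,g}$ is as follows.
\begin{enumerate}
\item[(a)] If $E<1$, it equals
\[
F=1-\frac{D}{m+2L}.
\]
\item[(b)] If $n\geq3$ and $c\geq m-1+1/V$, it equals $\max\{E,H\}$, where
\[
H=m-\frac{J}{1+nV},\qquad J=\Big(m+\frac er\Big)R-n,\qquad R=\frac1{c-m+1}.
\]
\item[(c)] In all other cases it equals $E$.
\end{enumerate}
\end{theorem}

Cases (a) and (b) exclude each other, by \eqref{Ebig} below. The Hausdorff dimension is again the conjectured one. The conjectured packing dimension is, in our notation,
\begin{equation}\label{conj}
\max\Big\{E,\ 1-\frac{D}{m+2r}\Big\}.
\end{equation}
In case (a) this is too small whenever $\ell<g$, in particular whenever $r<g$. So the conjecture fails for every $n$. It also fails in case (b) if $n/m<r<m/(m-1)$ and $g$ is large, because $H\to m$ as $g\to\infty$.

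For $n\geq4$ the value \eqref{conj} can be too small even for $r=g$, so the assertion of equality in~\cite[Theorem~4.4]{S} has to be corrected. For instance, if $n=4$ and $r=g=100$, then $\ell=50.515$ by Proposition~\ref{Pell}. The packing dimension is $0.769\ldots$, whereas \eqref{conj} equals $0.551\ldots$. In fact the uniform bound $1/2$ can be improved for all $n\geq4$.

\begin{corollary}\label{C3}
If $n\geq3$, then $\dim_P\Sigma_{r,g}>1-\frac1{2n-4}$, and this constant is best possible.
\end{corollary}

One may hope to replace Definition~\ref{adm} by finitely many algebraic formulas. In general this is impossible.

\begin{theorem}\label{T4}
Let $n\geq6$ and let $r$ be sufficiently large. Then $g\mapsto\dim_P\Sigma_{r,g}$ fails to be differentiable at infinitely many points of a compact subinterval of $(r,\infty)$. In particular, this function is not semialgebraic.
\end{theorem}

For completeness we add the boundary of the parameter range. As mentioned, part (i) is essentially due to Marnat~\cite{Ma}. The packing dimensions in part (ii) should be compared with those found in~\cite{D2} for a single uniform exponent.

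\begin{theorem}\label{T5}
{\rm (i)} For $1\leq g\leq\infty$, both $\Theta_{1,g}$ and $\Sigma_{1,g}$ have packing dimension $n$, and
\[
\dim_H\Theta_{1,g}=n-1+\frac{n+1}{1+w^\ast},\qquad \dim_H\Sigma_{1,g}=\frac{n+1}{1+w}.
\]
{\rm (ii)} For $1<r\leq\infty$ we have
\[
\dim_H\Theta_{r,\infty}=n-2+\frac n{\hw^\ast},\qquad
\dim_P\Theta_{r,\infty}=\max\Big\{n-1,\ n-2+\frac{n+2}{1+\hw^\ast}\Big\}.
\]
Moreover $\dim_H\Sigma_{r,\infty}=0$. The packing dimension of $\Sigma_{r,\infty}$ is $\max\{n^2/(n+r),m\}$ if $\hw\leq1/m$, and $\max\{n^2/(n+r),1\}$ otherwise.
\end{theorem}

Thus for finite $g$ all four dimensions jump at $r=1$, as was expected in~\cite{S}.

The paper is organized as follows. Section~\ref{pgn} recalls the variational principle and develops our tools, and Section~\ref{ell} studies the number $\ell$. Sections~\ref{S5}--\ref{S8} contain the proofs of the four theorems. The two periodic templates used there are those of~\cite{S}. The new ingredients are the upper bounds and the non-periodic templates of Sections~\ref{conb} and~\ref{cona}.

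\section{Parametric geometry of numbers}\label{pgn}

\subsection{Templates and the variational principle}

We use the theory of Schmidt and Summerer~\cite{SS} in the normalization of Roy~\cite{R1,R2}.

\begin{definition}
A \emph{template} is a continuous piecewise linear map $(P_1,\ldots,P_d):[0,\infty)\to\mathbb R^d$ with the following properties.
\begin{enumerate}
\item[(i)] $0\leq P_1\leq\cdots\leq P_d$, $\ \sum_jP_j(q)=q$, and $P_1(q)\to\infty$.
\item[(ii)] On each interval of linearity, one \emph{block} $P_k=\cdots=P_l$ of coinciding components \emph{moves} with slope $1/(l-k+1)$, and the other components are constant.
\item[(iii)] $P_1+\cdots+P_j$ is convex on every interval on which $P_j<P_{j+1}$.
\end{enumerate}
The \emph{rate} on an interval as in (ii) is $d-k$. We write $G(q)$ for the integral of the rate over $[0,q]$.
\end{definition}

We call $q$ the time. The exponents of a template are defined by
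\[
1+\os=\limsup\frac q{P_1},\quad 1+\wos=\liminf\frac q{P_1},\quad
1+\frac1\om=\liminf\frac q{P_d},\quad 1+\frac1{\wo}=\limsup\frac q{P_d}.
\]

\begin{theorem}[Das, Fishman, Simmons, Urba\'nski]\label{VP}
Impose finitely many equalities or inequalities on the four exponents. The set $\mathcal M$ of $\ux$ satisfying them is non-empty if and only if the family $\mathcal F$ of templates satisfying them is. In that case
\[
\dim_H\mathcal M=\sup_{\mathcal F}\ \liminf_{q\to\infty}\frac{G(q)}q,\qquad
\dim_P\mathcal M=\sup_{\mathcal F}\ \limsup_{q\to\infty}\frac{G(q)}q.
\]
\end{theorem}

This is a special case of~\cite[Theorems~2.2,~2.3]{D1}, proved in~\cite{D2}; see also~\cite[Section~2]{Ma} and~\cite[Section~3]{S}. The functions $q-dP_{d+1-j}(q)$ form an $n$-template in the sense of~\cite{S}, and our rate is its local contraction rate. The condition $P_1\to\infty$ expresses linear independence. Starting at the origin is no restriction, since an initial segment can be replaced by a sweep as defined below.

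\subsection{Templates from chains}

Let $A,B\in\mathbb R^d$ have non-negative, non-decreasing coordinates, with
\begin{equation}\label{chain}
B_j\geq A_{j+1}\qquad(1\leq j\leq n).
\end{equation}
The \emph{sweep} from $A$ to $B$ is the path
\[
P_j=\min\{B_j,\max\{A_j,z\}\},\qquad A_1\leq z\leq B_d,
\]
parametrized by $q=\sum P_j$. If $P_j<P_{j+1}$, then either $z<A_{j+1}$ and $P_1+\cdots+P_j$ has slope $1$, or $z>B_j$ and it has slope $0$. Only the first can happen at the start of the sweep, and only the second at its end. Hence concatenations of sweeps satisfy (iii).

A \emph{chain} is a sequence $A^0,A^1,\ldots$ with $A^i_1\to\infty$ in which consecutive terms satisfy \eqref{chain}. Sweeping from $0$ to $A^0$, then to $A^1$, and so on, we obtain a template. Within a sweep, $q/P_1$ decreases until $z=B_1$ and then increases, while $q/P_d$ increases until $z=A_d$ and then decreases. So, with $|A|=\sum A_j$,
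\begin{equation}\label{exps}
\begin{aligned}
1+\os&=\limsup_i\frac{|A^i|}{A^i_1},&\qquad 1+\wos&=\liminf_i\sum_j\max\Big\{\frac{A^i_j}{A^{i+1}_1},1\Big\},\\
1+\frac1\om&=\liminf_i\frac{|A^i|}{A^i_d},& 1+\frac1{\wo}&=\limsup_i\sum_j\min\Big\{\frac{A^{i+1}_j}{A^i_d},1\Big\}.
\end{aligned}
\end{equation}
Let $h_A(y)$ be the number of coordinates of $A$ exceeding $y$. At level $z$ the moving block has size $h_B(z)-h_A(z)$ and rate $h_B(z)-1$. This has two consequences. First, $G$ is concave on each sweep, so $\liminf G(q)/q$ can be computed at the points $A^i$. Second, the increase of $G$ up to level $z$ is $\int_0^z(h_B-h_A)(h_B-1)\,dy$, which is continuous and homogeneous of degree one in $(A,B,z)$.

For a chain $A^i=g^iA$ we let $i$ run through $\mathbb Z$ when computing $G$. This changes $G$ by $O(1)$ and gives $G(gq)=gG(q)$.

\subsection{Counting by levels}

Now consider an arbitrary template. We ignore the countably many levels $y>0$ taken by a component at a break point. Let $h=h(q,y)$ be the number of $j$ with $P_j(q)>y$. By time $q$ the level $y$ has been crossed by $p$ blocks, say of sizes $s_1,\ldots,s_p$ in this order, and $h=s_1+\cdots+s_p$. The $\nu$-th block takes time $s_\nu\,dy$ to rise by $dy$, and its rate is $s_1+\cdots+s_\nu-1$. Summing over $\nu$ gives
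\[
q=\int_0^\infty h\,dy,\qquad G(q)=\int_0^\infty\gamma\,dy,\qquad \gamma=\gamma(q,y)=\binom h2+\sum_{\nu=1}^p\binom{s_\nu}2.
\]
By convexity of the binomial coefficient,
\begin{equation}\label{gam}
\gamma\leq\begin{cases}h(h-1)&\text{always},\\ (h-1)^2&\text{if }p\geq2,\\ (h-1)^2-(h-2)&\text{if }p\geq3.\end{cases}
\end{equation}
We call the level $y$ \emph{simple} at time $q$ if $p=1$. The block that crossed a simple level contains $P_d$.

\subsection{Passages}

The next lemma is how we use (iii).

\begin{lemma}\label{meet}
Let $t\leq t'$. Suppose that a component of index at most $j$ moves just before $t$, and a component of index greater than $j$ moves just after $t'$. Then $P_j=P_{j+1}$ somewhere in $[t,t']$. In particular $P_j(t')\geq P_{j+1}(t)$.
\end{lemma}

\begin{proof}
Otherwise $P_1+\cdots+P_j$ is convex near $[t,t']$, with slope $1$ before $t$ and slope $0$ after $t'$.
\end{proof}

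Assume that $P_1<P_d$ for all large times, and consider only such times. A \emph{passage} is an interval $[\sigma,\tau]$ on which $P_1$ and $P_d$ are constant, such that $P_1$ moves just before $\sigma$ and $P_d$ just after $\tau$. There are infinitely many passages, and we list them in order as $[\sigma_i,\tau_i]$. By Lemma~\ref{meet},
\begin{equation}\label{shift}
P_j(\tau_i)\geq P_{j+1}(\sigma_i)\qquad(1\leq j\leq n).
\end{equation}
In particular we may put
\[
x_i=P_1(\sigma_i)=P_2(\sigma_i),\qquad u_i=P_n(\tau_i)=P_d(\tau_i).
\]
Let $\rho_i$ be the first time after $\tau_i$ at which $P_1$ starts to move. Then $P_1=x_i$ on $[\sigma_i,\rho_i]$ and $P_d=u_{i+1}$ on $[\rho_i,\tau_{i+1}]$. A level in $(x_i,u_i)$ is crossed before $\sigma_i$, again during the passage by \eqref{shift}, and again after $\rho_i$. The next lemma measures the resulting loss.

\begin{lemma}\label{key}
Let $1<r\leq g<\infty$. Suppose that $z_i\to\infty$ is a non-decreasing sequence with $(z_i,rz_i)\subseteq(x_i,u_i)$ and $z_{i+1}\leq gz_i$. Put $U_i=\bigcup_{j\leq i}(z_j,rz_j)$ and $U=\bigcup_iU_i$. Then, with $|\cdot|$ denoting Lebesgue measure,
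\begin{equation}\label{dens}
m|U_i|\geq egz_i-O(1),\qquad m|U\cap(0,y)|\geq ey-O(1).
\end{equation}
Moreover, for every time $q$ and $x=P_1(q)$,
\begin{equation}\label{low}
\int_0^{x}\gamma\,dy\leq n^2x-m|U\cap(0,x)|+O(1)\leq(n^2-e)x+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $eg/m=(r-1)g/(g-1)\leq r$ and $z_{i+1}-z_i\leq(1-1/g)z_{i+1}$. Therefore
\[
|U_{i+1}|-|U_i|\geq\min\{(r-1)z_{i+1},\ r(z_{i+1}-z_i)\}\geq\frac{eg}m(z_{i+1}-z_i),
\]
which gives the first estimate. Since $e\leq m$, the function $m|U\cap(0,y)|-ey$ does not decrease on the components of $U$. So for the second estimate we may assume that $y$ is large and not in $U$. Then $rz_i\leq y\leq z_{i+1}\leq gz_i$ for some $i$, and the first estimate applies.

Finally, a large level $y<x$ has $h=d$ and $p\geq2$, and it has $p\geq3$ if $y\in U$. Thus \eqref{low} follows from \eqref{gam}.
\end{proof}

\section{The number $\ell$}\label{ell}

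Put
\[
\beta(\lambda)=\frac{1+c+\lambda}K,\qquad Q(\lambda)=(m-1)\lambda\beta(\lambda)-c\lambda+1.
\]
We have $\beta(r)\leq1/r$, with equality for $g=r$. Hence $Q(r)\leq0<Q(0)$. For $n\geq3$ the quadratic polynomial $Q$ therefore has roots $0<\lambda_0\leq r\leq\lambda_1$. If $g=r$, its roots are $r$ and $(1+c+r)/(m-1)$.

\begin{proposition}\label{Pell}
\begin{enumerate}
\item[(i)] There is a termwise least admissible sequence $(a_i)$. It satisfies \eqref{rec} with equality, and $a_i\leq r^i$. The function $\ell(r,g)$ is lower semicontinuous.
\item[(ii)] If $n=2$, then $\ell=r$. If $n\geq3$, then $\lambda_0\leq\ell\leq m+r/(m-1)$, and $\ell=\lambda_0$ as soon as $\lambda_0^2\beta(\lambda_0)\geq1$.
\item[(iii)] If $\ell<g$, then the least sequence satisfies $a_i=o(g^i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq\lambda\leq r$ we have $\beta(\lambda)\leq1/\lambda$. So the sequence $\lambda^i$, $i\geq0$, is admissible provided that
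\begin{equation}\label{geo}
\lambda^{-1}+(m-1)\max\{\lambda^{-2},\beta(\lambda)\}\leq c.
\end{equation}

(i) Condition \eqref{geo} holds for $\lambda=r$. Start from $1,0,0,\ldots$ and repeatedly replace all $a_i$, $i\geq1$, by $1/c$ times the right side of \eqref{rec}. The iterates increase and stay below every admissible sequence. Their limit is the required sequence. Semicontinuity follows by passing to a termwise convergent subsequence of least sequences.

(ii) If $n=2$, then \eqref{rec} gives $a_1\geq1/c=r$. Let $n\geq3$. From $ca_i\geq a_{i-1}+(m-1)b_i$ we get $a_{i+1}\leq(\lambda_0+\lambda_1)a_i-\lambda_0\lambda_1a_{i-1}$. So the positive ratios $\pi_i=a_i/a_{i-1}$ satisfy
\[
\pi_{i+1}\leq\pi_i-\frac{(\lambda_0-\pi_i)(\lambda_1-\pi_i)}{\pi_i}.
\]
If $\pi_1<\lambda_0$, they drop by at least a fixed amount in each step, which is impossible. Hence $\ell\geq\lambda_0$. If $\lambda_0^2\beta(\lambda_0)\geq1$, then $\lambda_0>1$ and \eqref{geo} holds for $\lambda_0$, so $\ell=\lambda_0$.

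Next let $\lambda=m+r/(m-1)$. We may assume $\lambda<r$, and then $m\geq3$. We have $\lambda^{-1}+(m-1)\lambda^{-2}\leq1/(\lambda-m+1)<c$. Also $Q(\lambda)\leq0$, because $\lambda$ lies between the roots when $g=r$, and $Q(\lambda)$ decreases as $g$ grows. So \eqref{geo} holds and $\ell\leq\lambda$.

(iii) For $g>r$ this follows from (i). If $\ell<g=r$, then $n\geq3$ and $\lambda_0<r$. For $\lambda$ slightly below $r$ we have $Q(\lambda)\leq0$ and $\beta(\lambda)>\lambda^{-2}$. So \eqref{geo} holds and $a_i\leq\lambda^i$.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{C3} from Theorem~\ref{T2}]
Only case (a) matters. There $0<D\leq r-m^2$, and Proposition~\ref{Pell}(ii) gives
\[
1-F<\frac{D(1+\ell)}{2r^2}\leq\frac{(r-m^2)(r+m^2-1)}{2(m-1)r^2}<\frac1{2n-4}.
\]
If $g=r\to\infty$, then $D\sim r$ and $\ell\sim r/(m-1)$, so $1-F\to1/(2n-4)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

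\subsection{Lower bounds}

Take the chain $g^iA$ with $A=(1,g,gr,\ldots,gr)$. This is the template of~\cite[Section~5]{S}. By \eqref{exps} it has the exponents \eqref{par1}. The sweep from $A$ to $gA$ has rate $n$ until it reaches $g(1,1,r,\ldots,r)$, then rate $m$ until $g(1,g,\ldots,g)$, and then rate $m-1$. On these three parts $G-mq$ changes by $g-1$, $0$ and $-mg^2(r-1)$. So its value $X$ on the middle part satisfies
\[
gX=X-mg^2(r-1)+g(g-1),\qquad\text{that is}\qquad X=g(1-eg).
\]
At the ends of the three parts, $G/q$ therefore equals
\[
m+\frac{1-eg}{1+\hw^\ast},\qquad m+\frac{1-eg}{1+ng},\qquad m-1+\frac{2+(n-e)g}{1+w^\ast}.
\]
Theorem~\ref{VP} gives both lower bounds.

\subsection{Upper bounds}\label{up1}

\begin{proposition}\label{P1}
Let $1<r\leq g<\infty$. Suppose that a template satisfies
\begin{equation}\label{Dcond}
q\geq(2+mr)P_1(q),\qquad q\geq\Big(m+\frac1r+\frac1{gr}\Big)P_d(q)
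\end{equation}
for large $q$. Then for $0\leq\eta\leq1$,
\begin{equation}\label{eta}
G(q)\leq(m-\eta)q+\big(1-eg+\eta(1+ng)\big)P_1(q)+O(1).
\end{equation}
\end{proposition}

\begin{proof}
At any large time with $P_1=P_2$, the first condition gives $P_d\geq rP_1$. In particular $u_i\geq rx_i$. Since $\rho_i\leq x_i+x_{i+1}+mu_{i+1}$, the second condition at $\rho_i$ gives
\[
x_i+x_{i+1}\geq\Big(1+\frac1g\Big)\frac{u_{i+1}}r\geq\Big(1+\frac1g\Big)x_{i+1}.
\]
Thus $x_{i+1}\leq gx_i$, and Lemma~\ref{key} applies with $z_i=x_i$. On $[\sigma_i,\sigma_{i+1}]$ we also get $P_2\leq x_{i+1}\leq gP_1$.

Both sides of \eqref{eta} are affine on an interval where $P_1$ moves alone. So we may assume that $q$ is large and not interior to such an interval. Let $x=P_1(q)$, and let $\sigma\leq q$ be the first time at which $P_1=x$. Then $P_2(\sigma)=x$ by Lemma~\ref{meet}, and hence $P_d(\sigma)\geq rx$.

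A level in $(x,rx)$ thus has $1\leq h\leq m$ at time $\sigma$. At time $q$ it has either $1\leq h\leq m$, or $h=n$ and $p\geq2$. In both cases \eqref{gam} gives $\gamma-mh\leq-m$. All levels above $x$ have $\gamma\leq mh$. Together with \eqref{low} and $md=n^2-1$ this yields
\begin{equation}\label{mh}
\int_0^{gx}(\gamma-mh)\,dy\leq\big(1-e-m(r-1)\big)x+O(1)=(1-eg)x+O(1).
\end{equation}
Moreover $\int_0^{gx}h\,dy\leq(1+ng)x$. Levels above $gx\geq P_2(q)$ have $h\leq m$, so $\gamma\leq(m-\eta)h$ there. These three estimates give \eqref{eta}.
\end{proof}

A template with the exponents \eqref{par1} satisfies \eqref{Dcond} for parameters $(r',g')$ arbitrarily close to $(r,g)$: choose first $g'>g$, and then $r'<r$ close enough to $r$. Hence it satisfies \eqref{eta} with $o(q)$ in place of $O(1)$.

Taking $\eta=1$ and times with $q/P_1\to1+w^\ast$ gives the upper bound for the Hausdorff dimension. For the packing dimension, if $eg\leq1$ take $\eta=0$ and use $\liminf q/P_1=1+\hw^\ast$. If $eg>1$, take $\eta=(eg-1)/(1+ng)$. This proves Theorem~\ref{T1}.

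\section{Proof of Theorem~\ref{T2}}\label{S6}

\subsection{The periodic template}\label{per}

Take the chain $g^iN$ with $N=(1,\ldots,1,r,gr)$. This is the template of~\cite[Section~6]{S}. By \eqref{exps} it has the exponents \eqref{par2}. The sweep from $N/g$ to $N$ has rate $n$ until it reaches $(1,\ldots,1,r)$, then rate $1$ until $(1,\ldots,1,r,r)$, and then rate $0$. The value $X$ of $G$ at $(1,\ldots,1,r)$ satisfies
\[
gX=X+(r-1)+n(ng-m-r),\qquad\text{that is}\qquad X=n^2-e.
\]
At the ends of the three parts, $G/q$ therefore equals
\[
E,\qquad 1-\frac D{m+2r},\qquad \frac{n^2-e+r-1}K=\frac n{1+w}-\frac{eg}{1+w^\ast}.
\]
This gives the lower bound for the Hausdorff dimension. It also shows that the packing dimension is at least \eqref{conj}.

\subsection{Lower bound in case (b)}\label{conb}

Suppose $n\geq3$ and $c>m-1$, that is $(m-1)r<m$. Then $R\geq r$, and
\begin{equation}\label{Rid}
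1-\frac rR=(m-1)(r-1),\qquad \frac{eR}r=\frac{R-1}{g-1}.
\end{equation}
Since $e\leq m$, we also have
\begin{equation}\label{Ebig}
E\geq\frac{m^3-1}{m^2+m-1}>\frac{m^2}n>m-1.
\end{equation}
Case (b) means that in addition $R\leq V$. Note that always $V\leq g$.

In case (b) put $x=gr/R\geq r$, and continue the periodic chain after $N$ by
\[
x(1,V,\ldots,V,rV),\qquad xVN,\qquad gxVN,\ \ldots
\]
Condition \eqref{chain} holds. The inserted point $B$ has $|B|/B_1=K$ and $|B|/B_d\geq K/(gr)$. For the two new sweeps, the last sum in \eqref{exps} equals $n+1/R$ and $2+m/r$, and both numbers are $2+c$. So such insertions do not change the exponents \eqref{par2}.

The sweep from $N$ to $B$ has rate $n$ up to level $x$ and rate $m$ from there up to level $xV$. At the latter point $q=(1+nV)x$ and
\[
G-mq=(n^2-e+r-1)+n(nx-m-r)-m(nx+gr)=-Jx.
\]
So $G/q=H$ there. Making such an insertion infinitely often, after longer and longer periodic stretches, gives $\dim_P\Sigma_{r,g}\geq H$.

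\subsection{Lower bound in case (a)}\label{cona}

Let $E<1$. Then $D>0$, so $r>n^2-n-m=m^2$ and $c<1$. If $\ell=g$, then $L=r$ and Section~\ref{per} suffices. So let $\ell<g$, and let $(a_i)$ be the least admissible sequence. Define
\[
A^i=g^iN\quad(i<0),\qquad A^0=(1,\ldots,1,L,\ell L),
\]
\[
A^i=L\big(\max\{a_{i-m},b_i\},\ldots,\max\{a_{i-1},b_i\},\ a_i,\ a_{i+1}\big)\quad(i\geq1).
\]
As $c<1$, the sequences $a_i$ and $b_i$ increase for $i\geq0$. As $L\geq r$, we have $Lb_1\geq Lb_0\geq1$. Using this and \eqref{rec}, we see that every $A^i$ has non-decreasing coordinates, and that for all $i\in\mathbb Z$ and $1\leq j\leq n$
\begin{equation}\label{lin}
A^{i+1}_j\geq A^i_{j+1},\qquad |A^i|\leq KA_1^i,\qquad A_1^{i+1}+\cdots+A_m^{i+1}\leq cA^i_d.
\end{equation}
The sweep from $A^{-1}$ to $A^0$ passes through $(1,\ldots,1,r)$, where $G-q=-D$. It then has rate $1$ until $(1,\ldots,1,L,L)$, where $G/q=F$.

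To repeat this event infinitely often, we use that the conditions \eqref{lin} are linear. The sequence $g^{-i}A^i$ is bounded, and by Proposition~\ref{Pell}(iii) it tends to $0$ as $i\to+\infty$. Put
\[
B^i=\sum_{k\geq1}\frac{g^{i_k}}{k!}A^{i-i_k}.
\]
If the integers $i_k$ increase fast enough, then
\begin{equation}\label{window}
k!\,g^{-i_k}B^{i_k+j}\longrightarrow A^j\quad(k\to\infty)\qquad\text{for every }j\in\mathbb Z.
\end{equation}
Indeed, the later summands contribute $O(g^j/k)$, and the earlier ones are made negligible by the choice of $i_k$.

The $B^i$ form a chain satisfying \eqref{lin}. By \eqref{exps} its template has $\os\leq w^\ast$ and $\wo\geq\hw$. From \eqref{lin} we also get
\[
|B^i|-B^i_d\geq mB^i_1+B^{i-1}_d\geq(m+r)B^i_1\geq\frac{m+r}K|B^i|,
\]
so $\om\leq w$. By \eqref{window} with negative $j$, equality holds in all three bounds.

Finally, consider the time at which the sweep to $B^{i_k}$ reaches the level $B^{i_k}_n$. After rescaling, this time and the increase of $G$ over any fixed number of sweeps leading up to it converge to the corresponding quantities for $(A^i)$. Letting the number of sweeps grow, we obtain $\limsup G(q)/q\geq F$.

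\subsection{Upper bound for the Hausdorff dimension}

In the rest of this section we consider a template that satisfies
\begin{align}
P_1+\cdots+P_n&\leq(1+c)P_d,\label{C1}\\
q&\leq KP_1\label{C2}
\end{align}
for large $q$. As in Section~\ref{up1}, a template with the exponents \eqref{par2} satisfies these conditions for parameters arbitrarily close to $(r,g)$.

By \eqref{C1} at $\tau_i$ we have $u_i\geq rx_i$. By \eqref{C2} at $\rho_i$ we have $mx_i+u_i+u_{i+1}\leq Kx_i$, and hence $u_{i+1}\leq gu_i$. So Lemma~\ref{key} applies with $z_i=u_i/r$.

Let $q\in[\tau_i,\rho_i]$. By \eqref{gam}, every large level below $P_d(q)$ has $\gamma\leq n(h-1)$. A level in $U_i$ has either $h=d$ and $p\geq3$, or $2\leq h\leq n$ and $p\geq2$. In both cases $\gamma\leq n(h-1)-m$. Since $z_i\geq x_i=P_1(q)$, we obtain from \eqref{dens}
\[
G(q)\leq n\big(q-P_d(q)\big)-egP_1(q)+O(1).
\]
The component $P_d$ moves only within the intervals $[\tau_i,\rho_i]$, so $\limsup P_d/q=w/(1+w)$ is approached there. With \eqref{C2} and continuity in the parameters, this gives the upper bound for $\dim_H\Sigma_{r,g}$.

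\subsection{Upper bound for the packing dimension: Preparation}

Let $\theta$ be the value claimed in Theorem~\ref{T2}. It is upper semicontinuous in $(r,g)$, because $\ell$ is lower semicontinuous, $F<1$ in case (a), and condition (b) is closed. So it suffices to deduce from \eqref{C1} and \eqref{C2} that $G(q)-\theta q$ is bounded above.

Call $q$ a \emph{record} if $G(t)-\theta t<G(q)-\theta q$ for all $t<q$. It is enough to bound $G(q)-\theta q$ at large records. The rate just before a record exceeds $\theta$. We may also move a record forward as long as the rate exceeds $\theta$.

\begin{lemma}\label{LA}
Let $1\leq\vartheta\leq\max\{m,E\}$ and let $q$ be large. Let $z$ be the level at time $q$ of the block that moves just before $q$. Suppose that $z\geq P_2(q)$ and that no level in $(P_1(q),z)$ is simple at time $q$. Then
\[
G(q)-\vartheta q\leq\big(n^2-e-\vartheta(n+r)\big)\frac{P_d(q)}r+O(1).
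\]
\end{lemma}

\begin{proof}
Put $x=P_1(q)$ and $u=P_d(q)$. The block does not contain $P_d$, since otherwise the levels just below $z$ would be simple. Let $P_k$ belong to it, and let $t\geq q$ be the next time at which $P_d$ starts to move. By Lemma~\ref{meet}, $P_j(t)\geq P_{j+1}(q)$ for $k\leq j\leq n$. So \eqref{C1} at $t$ gives $q-z\leq(1+c)u$. Define $h^\ast=h-2$ on $(0,z)$ and $h^\ast=h-1$ on $(z,u)$. Then
\[
\int_0^uh^\ast\,dy=q-z-u\leq cu.
\]
Let $\mu=(n^2-e-\vartheta n)/m$, which is non-negative. From $e\leq m$ and $1\leq\vartheta\leq n$ we get
\[
\mu\geq m-\vartheta,\qquad (m-1)\mu\geq m(m-\vartheta).
\]
We claim that $\gamma-\vartheta(h-1)\leq\mu h^\ast$ on $(x,u)$. On $(z,u)$ we have $1\leq h\leq m$, and the claim follows from \eqref{gam} and the first inequality for $\mu$. On $(x,z)$ we have $2\leq h\leq n$ and $p\geq2$, so we need
\[
(h-1)(h-1-\vartheta)\leq\mu(h-2).
\]
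This holds for $h=2$ and $h=n$, hence in between by convexity.

On $(0,x)$ the claimed inequality holds after integration, up to $O(1)$, by \eqref{low}. Altogether $G(q)-\vartheta(q-u)\leq\mu cu+O(1)$, which is the assertion.
\end{proof}

\begin{lemma}\label{LB}
If $3\leq s\leq m$ and the top $s$ components coincide at a large time, then $s-1\leq E$.
\end{lemma}

\begin{proof}
At such a time \eqref{C1} gives $(d-s)P_1\leq(c-s+2)P_d$. Hence $(s-2)r<m$. Let $n\geq5$. The function $kn+km/(k-1)$ is convex for $k>1$, and it is at most $n^2-m$ at $k=2$ and at $k=m-1$. With $k=s-1$ we conclude that $k(n+r)\leq n^2-e$.

There remains $n=4$, $s=3$, where $r<3$. Suppose $E<2$, that is $e+2r>8$. Then $e>2$, and $r>5/2$ because $e\leq3$. The first inequality gives $g<4$ and $K<18$. The second gives $2P_1\leq(c-1)P_d<P_d/5$, so $q>3P_d>30P_1$. This contradicts \eqref{C2}.
\end{proof}

\subsection{Upper bound in cases (b) and (c)}\label{upbc}

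Here $\theta\geq E\geq1$. We also have $\theta\leq\max\{m,E\}$. Indeed $E=m-(mr+e-n)/(n+r)$, and in case (b) we have $J\geq mr+e-n$ and $1+nV\geq n+r$. So $H>m$ implies $H\leq E$.

\underline{Step 1}: \emph{Reduction to simple levels with $h=n$.} Let $q$ be a large record, and let $z$ be as in Lemma~\ref{LA}. If $P_1$ is moving alone, we advance $q$ until $P_1$ meets $P_2$. So we may assume $z\geq P_2(q)$. By Lemma~\ref{LA} we may further assume that some level in $(P_1(q),z)$ is simple. Let $s$ be the size of the block that crossed it.

The block moving just before $q$ lies among the top $s$ components, so its rate is at most $s-1$. Hence $s-1>\theta$. By Lemma~\ref{LB} this forces $s=n\geq3$ and $\theta<m$. By \eqref{C1} at the time of crossing, $c>m-1$.

\underline{Step 2}: \emph{Location of these levels.} Put $x=P_1(q)$. Let $y$ be a simple level with $h(q,y)=n$, crossed at time $t$. On $[t,q]$ we have $P_1<P_2$, so $P_1$ is convex there. As $P_1$ does not move just before $q$, it is constant on $[t,q]$. Hence $t,q\in[\tau_i,\rho_i]$ and $x=x_i$ for some $i$. By \eqref{C1} at $t$ we have $y\geq Rx$.

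Let $v$ be the supremum of all such levels $y$. Then $v\leq P_2(q)\leq x_{i+1}\leq u_{i+1}/r$. So \eqref{C2} at $\rho_i$ gives $x+mv+rv\leq Kx$. Thus
\[
Rx\leq v\leq Vx,
\]
and we are in case (b). Levels above $v$ have $h\leq m$, or $h=n$ and $p\geq2$. By \eqref{gam} and \eqref{Ebig} they satisfy $\gamma\leq\theta h$. Therefore
\begin{equation}\label{cut}
G(q)-\theta q\leq\int_0^v\gamma\,dy-\theta(x+nv).
\end{equation}

\underline{Step 3}: \emph{The levels below $v$.} All levels in $(x,v)$ have $h=n$, and those in $(x,Rx)$ have $p\geq2$. Let $W$ be the set of levels in $(x,Rx)$ with $p\geq3$, and put
\[
Z=m|U\cap(0,x)|+(m-1)|W|.
\]
By \eqref{gam} and \eqref{low},
\begin{equation}\label{below}
\int_0^v\gamma\,dy\leq n^2x+nm(v-x)-m(R-1)x-Z+O(1).
\end{equation}
We show that $Z\geq eRx/r-O(1)$. Note that $eR/r\leq1$, by \eqref{Rid} and $R\leq g$.

\underline{Case 1}: $u_{i-1}\leq x$. Then $U_{i-1}\subseteq(0,x)$, so \eqref{dens} gives $m|U\cap(0,x)|\geq eu_i/r-O(1)$. This suffices if $u_i\geq Rx$. Otherwise $W$ contains $(P_2(\tau_i),u_i)$, because these levels are crossed twice by time $\tau_i$ and later by $P_2$. By \eqref{C1} at $\tau_i$ we have $x+(m-1)P_2(\tau_i)\leq cu_i$. Hence
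\[
(m-1)|W|\geq x-\frac{u_i}R\geq\frac{eR}r\Big(x-\frac{u_i}R\Big),
\]
and the bound for $Z$ follows.

\underline{Case 2}: $u_{i-1}>x$. Put $y_0=\min\{u_{i-1},rx\}$. Levels in $(x,y_0)$ are crossed twice by time $\tau_{i-1}$ and again during the $i$-th passage, so they lie in $W$. Moreover
\[
m|U\cap(0,x)|\geq\frac{egy_0}r-m(y_0-x)-O(1).
\]
This follows from the first estimate in \eqref{dens} if $y_0=u_{i-1}$, and from the second if $y_0=rx$. Hence $Z\geq egy_0/r-(y_0-x)-O(1)$. The main term is affine in $y_0\in[x,rx]$. By \eqref{Rid} its values at the endpoints are $egx/r$ and $(e+1-r/R)x$. Both are at least $eRx/r$.

Inserting the bound for $Z$ in \eqref{below} gives $\int_0^v\gamma\,dy\leq m(x+nv)-Jx+O(1)$. Since $H\leq\theta<m$ and $v\leq Vx$, we conclude from \eqref{cut} that
\[
G(q)-\theta q\leq\big((m-\theta)(1+nV)-J\big)x+O(1)\leq O(1).
\]

\subsection{Upper bound in case (a)}

Now $0<\theta=F<1$ and $c<1$. So \eqref{C1} implies $P_m<P_d$ at all large times.

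Let $q$ be a large record. If $P_n(q)<P_d(q)$, then the moving block does not contain $P_d$, as its rate is positive. By Lemma~\ref{meet} the rate then stays at least $1$ until $P_n$ meets $P_d$. So we may assume
\[
P_n(q)=P_d(q)=v.
\]
Put $Y=P_1(q)+\cdots+P_m(q)$.

\underline{Step 1}: \emph{We show $G(q)-q\leq-DY/m+O(1)$.} Let $t_0$ be the first time at which $P_1+\cdots+P_m=Y$. Then $t_0<q$, since otherwise Lemma~\ref{meet} would force $P_m$ to reach $P_n=P_d$ before these two move again. By the same lemma, $P_m(t_0)=P_n(t_0)<P_d(t_0)$, and after $t_0$ the component $P_n$ moves alone until it meets $P_d$ at some time $t\leq q$.

At time $t$, no level in $(P_m(t),P_d(t))$ is simple, because $P_n$ has crossed it alone. No level in $(P_1(t),P_m(t))$ is simple either, because $P_m$ and $P_d$ never move together. Lemma~\ref{LA} with $\vartheta=1$, and then \eqref{C1}, give
\[
G(t)-t\leq-\frac{DP_d(t)}r+O(1)\leq-\frac{DY}m+O(1).
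\]
On $[t,q]$ the rate is at most $1$, so the claim follows.

\underline{Step 2}: \emph{We show $v\leq LY/m$.} Let $\rho\geq q$ be the next time at which $P_1$ starts to move. Let $[\sigma_{i+1},\tau_{i+1}]$ be the first passage after $\rho$. By \eqref{C2} at $\rho$ we have $Y+v+u_{i+1}\leq KP_1(q)\leq KY/m$, that is
\[
v+u_{i+1}\leq r(1+g)\frac Ym.
\]
So it suffices to prove $u_{i+1}\geq\ell v$.

Put $a_0=v$, $a_j=u_{i+j}$ for $j\geq1$, and $a_j=0$ for $j<0$. Define $b_j$ as in \eqref{rec}. Fix $j\geq1$. Iterating \eqref{shift} gives $P_{n-k}(\tau_{i+j})\geq a_{j-k}$ for $1\leq k\leq m$. Hence
\[
\sum_{k=1}^m\max\{a_{j-k},x_{i+j}\}\leq(P_1+\cdots+P_m)(\tau_{i+j})=ca_j-\delta,
\]
where $\delta\geq0$ by \eqref{C1}. By \eqref{C2} at $\rho_{i+j}$ we have $ca_j-\delta+a_j+a_{j+1}\leq Kx_{i+j}$, so $b_j\leq x_{i+j}+\delta/K$. As $m\leq K$, the inequality \eqref{rec} follows. Thus $(a_j/v)$ is admissible, and $u_{i+1}\geq\ell v$.

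By Step 2 we have $q=Y+2v\leq(m+2L)Y/m$. With Step 1 this gives
\[
G(q)-Fq\leq(1-F)q-\frac{DY}m+O(1)\leq O(1).
\]
The proof of Theorem~\ref{T2} is complete.

\section{Proof of Theorem~\ref{T4}}\label{S7}

Let $m\geq5$ and let $c=m/r$ be small. Implied constants in this section depend only on $m$. We parametrize $g$ by
\[
1/K=tc^5,\qquad 1/2\leq t\leq2.
\]
Then $g>r$, and we are in case (a). The formula for $F$ can be solved smoothly for $\ell$. So it suffices to show that $\ell$ fails to be differentiable at infinitely many $t$. Let $(a_i)$ be the least admissible sequence.

\underline{Step 1}: \emph{Shape of the sequence.} In the variables $p_i=ca_i/a_{i-1}$, equality in \eqref{rec} reads
\begin{equation}\label{peq}
p_i=\sum_{j=1}^m\max\Big\{\frac{c^{j-1}}{p_{i-1}\cdots p_{i-j+1}},\ tc^3p_i(p_{i+1}+c+c^2)\Big\},
\end{equation}
where the first entry is replaced by $0$ if $j>i$. The right side maps $[1,2]^{\mathbb N}$ into itself, and it is $O(c)$-Lipschitz in $(p,t)$ for the supremum norm. So it has a fixed point, which is $O(c)$-Lipschitz in $t$.

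The fixed point defines an admissible sequence $\tilde a$, with $a_i\leq\tilde a_i\leq(2/c)^i$. Let $M=\sup_i(\tilde a_i-a_i)(c/3)^i$. Subtracting the equations for $\tilde a$ and $a$ gives $M\leq(1/3+O(c))M$. Hence $\tilde a=a$.

From \eqref{peq} we now read off, uniformly in $i$,
\begin{equation}\label{pas}
p_1=1+O(c^3),\qquad p_i=1+c+O(c^3)\quad(i\geq2).
\end{equation}
Moreover $p_{i+1}-p_i\to0$ for each $t$, since $\limsup|p_{i+1}-p_i|$ is at most $O(c)$ times itself. In \eqref{peq} the first entry is the larger one for $j\leq\min\{i,3\}$, and the second one is larger for $j\geq5$. With $f_i=a_{i-4}-b_i$ and $f^+=\max\{f,0\}$ we obtain
\begin{equation}\label{aeq}
ca_i=a_{i-1}+a_{i-2}+a_{i-3}+(m-3)b_i+f_i^+\qquad(i\geq3).
\end{equation}
For $i\geq4$ put
\[
\phi_i(t)=\frac{b_i}{a_{i-4}}=t\,p_{i-3}p_{i-2}p_{i-1}p_i(p_{i+1}+c+c^2).
\]
This function equals $t+O(c)$, and all its difference quotients are $1+O(c)$. So there is a unique $t_i\in(1/2,2)$ with $\phi_i(t_i)=1$.

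\underline{Step 2}: \emph{$\ell$ is not differentiable at any $t_i$.} All $a_i$ and $b_i$ are non-negative, non-decreasing and convex in $t$, because the iteration in the proof of Proposition~\ref{Pell} preserves these properties. If a sum of convex functions is differentiable at a point, then so is each summand.

Suppose that $a_i$ is differentiable at $t$. Then so are all the maxima in the $i$-th equation \eqref{rec}. The maximum with $j=m$ equals $b_i$, so $a_{i+1}$ is differentiable at $t$ as well. By induction, if $\ell=a_1$ is differentiable at $t$, then so is $\max\{1,\phi_i\}=\max\{a_{i-4},b_i\}/a_{i-4}$ for every $i\geq4$. This excludes $t=t_i$.

\underline{Step 3}: \emph{The set of the $t_i$ is infinite.} Suppose that it is finite. Since $\phi_{i+1}-\phi_i\to0$ pointwise, we get $t_{i+1}-t_i\to0$. So $t_i$ is eventually constant, and we let $t$ be this constant. Then $f_i=0$ for all large $i$. By \eqref{pas} it follows that $\phi_5=1+O(c^3)$ and $\phi_4=1-c+O(c^2)$. Hence
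\begin{equation}\label{init}
f_3<0,\qquad f_4=c+O(c^2),\qquad f_5=O(c^2).
\end{equation}
Take \eqref{aeq} at $i-4$, and subtract $(1+c)/K$ times \eqref{aeq} at $i$ and $1/K$ times \eqref{aeq} at $i+1$. The result is
\begin{equation}\label{feq}
cf_i=f_{i-1}+f_{i-2}+f_{i-3}+f_{i-4}^++O\big(c^5(|f_i|+|f_{i+1}|)\big)\qquad(i\geq7).
\end{equation}
Let $k\geq4$ be the last index with $f_k\neq0$. We apply \eqref{feq} for decreasing $i$, and compare each conclusion with \eqref{init}.
\begin{itemize}
\item $i=k+4$ gives $f_k=-\eta$ with $\eta>0$. So $k\geq5$.
\item $i=k+3$ gives $f_{k-1}=\eta$. So $k\geq6$.
\item $i=k+2$ gives $f_{k-2}\leq0$. So $k\geq7$.
\item $i=k+1$ gives $f_{k-2}+f_{k-3}^+=0$, and $i=k$ gives $f_{k-2}+f_{k-3}+f_{k-4}^+<0$. Hence $f_{k-3}<0$, $f_{k-2}=0$ and $f_{k-3}+f_{k-4}<0$. So $k\geq8$.
\item $i=k-1$ gives $f_{k-3}+f_{k-4}+f_{k-5}^+=c\eta+O(c^5\eta)$. Hence $f_{k-5}>0$. So $k\geq9$.
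\end{itemize}
Finally $i=k-2$ gives $f_{k-3}+f_{k-4}+f_{k-5}\leq O(c^5\eta)$. For small $c$ this contradicts the last item, and the theorem is proved.

\section{Proof of Theorem~\ref{T5}}\label{S8}

The exponents of all chains in this section are read off from \eqref{exps}.

\subsection{The case $r=1$}

The bound $\gamma\leq h(h-1)$ gives, for every template,
\begin{equation}\label{triv}
G\leq mq+dP_1,\qquad G\leq d(q-P_d).
\end{equation}
This yields the upper bounds. For the lower bounds choose finite $g_k\geq1$ with $g_k\to g$, and $T_k$ with $T_{k+1}/(g_kT_k)\to\infty$. Use the chain $T_k(1,g_k,\ldots,g_k)$ for $\Theta_{1,g}$ and the chain $T_k(1,\ldots,1,g_k)$ for $\Sigma_{1,g}$. Both templates pass through $T_k(1,\ldots,1)$, where $G/q\to n$. At the points of the chain, the respective bound in \eqref{triv} is attained up to $o(q)$.

\subsection{The sets $\Theta_{r,\infty}$}

Choose finite $r_k>1$ with $r_k\to r$, and $T_k$ with $T_{k+1}/(r_kT_k)\to\infty$. Take the chain
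\[
(T_k,\ T_{k+1},\ r_{k+1}T_{k+1},\ldots,r_{k+1}T_{k+1}).
\]
At the ends of the parts with rate $n$, $m$ and $m-1$, the quotient $G/q$ tends to $n-2+(n+2)/(1+\hw^\ast)$, to $m$, and to $n-2+n/\hw^\ast$, respectively. This gives the lower bounds.

For the upper bounds let $1<r'<r$. The estimate \eqref{low} with $e=0$ needs only $P_1<P_d$. So the argument for \eqref{mh} gives $G\leq mq+(1-m(r'-1))P_1+O(1)$, which bounds the packing dimension as claimed.

Next, \eqref{gam} gives $G\leq(m-1)q+2dP_1+nP_2$. Since $\os=\infty$, there are times with $P_1/q\to0$ just after which $P_1$ moves. If the next passage has index $i$, then $P_2\leq x_i\leq u_i/r'=P_d/r'$ at such a time. Now let $r'\to r$, and use $\limsup P_d/q=r/\hw^\ast$ if $r$ is finite. This gives $\liminf G/q\leq n-2+n/\hw^\ast$.

\subsection{The sets $\Sigma_{r,\infty}$}

The Hausdorff dimension vanishes by \eqref{triv}. With $e=0$, Lemmas~\ref{LA} and~\ref{LB} do not use \eqref{C2}. Hence Step 1 of Section~\ref{upbc} shows that $G-\theta q$ is bounded above for $\theta=\max\{E,m\}$, and also for $\theta=\max\{E,1\}$ if $c\leq m-1$. Applying this with $r'<r$ and letting $r'\to r$ gives the upper bound for the packing dimension.

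For the lower bound take a chain $A^k$ with first coordinate $T_k$ and last coordinate $r_{k+1}T_{k+1}$, where again $T_{k+1}/(r_kT_k)\to\infty$. For the $m$ middle coordinates use cyclically the three patterns
\[
(T_k,\ldots,T_k,r_kT_k),\qquad(T_k,\ldots,T_k,T_{k+1}),\qquad(T_{k+1},\ldots,T_{k+1}),
\]
omitting the third if $\hw>1/m$. Let $r_k\to r$ along the first two patterns and $r_k\to\infty$ along the third. Then $\om=\os=\infty$ and $\wo=\hw$. In the sweep to a point $A^k$ of the second pattern, $G/q$ tends to $n^2/(n+r)$ at level $T_k$ and to $1$ at level $T_{k+1}$. For the third pattern it tends to $m$ at level $T_{k+1}$. This completes the proof.

\section{Final comments}

The equality for $r=g$ in~\cite[Theorem~4.4]{S} was deduced from the claim that every template belonging to $\Sigma_{r,r}$ is periodic up to $o(q)$. Section~\ref{cona} shows why this fails when $\ell<r$. A template can leave the periodic pattern, grow more slowly for a long time, and then approach the pattern again.

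Our upper bounds for the packing dimension use only two one-sided conditions. So for $1<r\leq g<\infty$, Theorems~\ref{T1} and~\ref{T2} also give the packing dimensions of the larger sets
\[
\{\ux:\wos\geq\hw^\ast,\ \om\leq w\}\qquad\text{and}\qquad\{\ux:\wo\geq\hw,\ \os\leq w^\ast\},
\]
with the parameters \eqref{par1} and \eqref{par2}, respectively.

We have not determined the dimensions of the level sets on which \eqref{BL1} and \eqref{BL2} are both strict. By Theorem~\ref{T4}, for $n\geq6$ the packing dimension of the level sets of $(\om,\wo,\os)$ cannot be described by finitely many algebraic formulas.

\begin{thebibliography}{99}

\bibitem{BCC} Y. Bugeaud, Y. Cheung, N. Chevallier, Hausdorff dimension and uniform exponents in dimension two, \emph{Math. Proc. Cambridge Philos. Soc.} 167 (2019), 249--284.

\bibitem{BL} Y. Bugeaud, M. Laurent, On transfer inequalities in Diophantine approximation, II, \emph{Math. Z.} 265 (2010), 249--262.

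\bibitem{CC} Y. Cheung, N. Chevallier, Hausdorff dimension of singular vectors, \emph{Duke Math. J.} 165 (2016), 2273--2329.

\bibitem{D1} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, A variational principle in the parametric geometry of numbers, with applications to metric Diophantine approximation, \emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 835--846.

\bibitem{D2} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, A variational principle in the parametric geometry of numbers, \emph{Adv. Math.} 437 (2024), 109435.

\bibitem{La} M. Laurent, Exponents of Diophantine approximation in dimension two, \emph{Canad. J. Math.} 61 (2009), 165--189.

\bibitem{Ma} A. Marnat, Hausdorff and packing dimension of Diophantine sets, arXiv:1904.08416.

\bibitem{R1} D. Roy, On Schmidt and Summerer parametric geometry of numbers, \emph{Ann. of Math.} 182 (2015), 739--786.

\bibitem{R2} D. Roy, Spectrum of the exponents of best rational approximation, \emph{Math. Z.} 283 (2016), 143--155.

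\bibitem{S} J. Schleischitz, Optimality of two inequalities for exponents of Diophantine approximation, arXiv:2102.03154. Numbering refers to the arXiv version.

\bibitem{SS} W. M. Schmidt, L. Summerer, Diophantine approximation and parametric geometry of numbers, \emph{Monatsh. Math.} 169 (2013), 51--104.

\end{thebibliography}

\end{document}
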